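\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pic}{\operatorname{Pic}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{crit}[theo]{Criterion}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title[The least degree of a projective embedding]{The least degree of a projective embedding is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm finds the least degree of a projective embedding of a smooth projective variety over $\Qb$, even up to a constant factor. Whether an embedding of one fixed degree exists is already undecidable for rational varieties of one fixed dimension.
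\end{abstract}

\maketitle

\section{Introduction}

Finding the simplest projective model of a variety is among the oldest tasks of algebraic geometry. For a smooth projective variety $X$ of dimension $n$, the basic invariant is
$$
\delta(X):=\min\{L^n : L \mbox{ is a very ample line bundle on } X\},
$$
the least degree of a subvariety of a projective space that is isomorphic to $X$. This paper is concerned with the question whether $\delta(X)$ can be computed from equations for $X$.

For curves the answer is positive, by elimination theory, since the effective divisors of a given degree form a variety. In higher dimension there may be infinitely many numerical classes of polarizations of the same degree. For K3 surfaces, Saint-Donat's results \cite{S-D} turn the problem into one about the Picard lattice. In general one can test any given line bundle for very ampleness, and N\'eron--Severi groups are computable under the Tate conjecture \cite{PTvL}. What remains is to control the search through infinitely many classes.

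Several neighbouring problems are known to be undecidable (see \cite{sampler} for a survey). The closest result we know is due to Poonen \cite{Poonen}, who used Hilbert's tenth problem to show that one cannot decide whether some automorphism of a smooth projective variety maps a given point into a given subvariety. Kanel-Belov and Chilikov \cite{KBC} and Koll\'ar \cite{Kollar} studied undecidability for embeddings of one affine variety into another. These questions involve a subvariety or a second variety as additional data, and to our knowledge the computability of $\delta$ has not been decided. We show that it fails, even for rational varieties whose Picard group is explicitly known:

\begin{theo}
\label{thm}
Let $W\subset\ZZ$ be a recursively enumerable set. There are integers $n,d>0$ and an algorithm which assigns to each $w\in\ZZ$ a smooth projective rational variety $X_w$ of dimension $n$ over $\Qb$ such that
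\begin{enumerate}
\item $\delta(X_w)=d$ if $w\in W$, and
\item $\delta(X_w)>\frac{11}{10}\,d$ if $w\notin W$.
\end{enumerate}
\end{theo}

Since $W$ need not be recursive, this has the following consequence.

\begin{cor}
\label{cor}
There are $n$ and $d$ such that no algorithm decides whether a smooth projective rational $n$-fold over $\Qb$ has a projective embedding of degree $d$.

Moreover, there is no constant $\lambda\geq 1$ for which some algorithm returns an integer between $\delta(X)$ and $\lambda\delta(X)$ for every smooth projective rational variety $X$ over $\Qb$.
\end{cor}

\noindent
The first claim is immediate. For the second, every line bundle on $X_w^j$ is an exterior product, and it is very ample exactly when its factors are. Hence
$$
\delta(X_w^j)=\frac{(jn)!}{(n!)^j}\,\delta(X_w)^j ,
$$
and it suffices to fix $j$ with $(11/10)^j>\lambda$.

The varieties $X_w$ are blow-ups of one variety $S_1\times\dots\times S_r\times\PP^N$ in finitely many points. Each $S_i$ is a blow-up of the plane in nine points. We twist a polarization of $S_i$ by $x_i$ times a vector orthogonal to the canonical class, in such a way that its degree does not change. Its restriction to the anticanonical curve then depends quadratically on the integer $x_i$. The blown-up points lie on a curve of genus $3$, and an embedding of degree $d$ has to map this curve to a plane quartic. This amounts to a prescribed system of quadratic equations for the $x_i$.

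\begin{conv}
Varieties are defined over $\Qb$ and are given to an algorithm by homogeneous equations. Curves are irreducible. We often write line bundles additively and suppress pull-backs under blow-ups. Projective bundles parametrize quotients of rank one.
\end{conv}

\section{Preliminaries}
\label{s:prelim}

On surfaces we will check very ampleness with Reider's theorem \cite{Reider}:

\begin{crit}
\label{crit}
Let $A$ be a nef divisor with $A^2\geq 10$ on a smooth projective surface $S$. Then $K_S+A$ is very ample unless there is an effective divisor $C$ with
$$
(A.C,\,C^2)\in\{(0,-1),\,(0,-2),\,(1,0),\,(1,-1),\,(2,0)\}.
$$
\end{crit}

In higher dimension we argue directly. A space of sections of a line bundle $L$ \emph{separates} a subscheme $\xi$ of length two if it surjects onto $H^0(L|_\xi)$. It defines an embedding if and only if it separates all such $\xi$. To separate $\xi$, it is enough to find one section that does not vanish at a point $z\in\xi$ and another that vanishes at $z$ but not on $\xi$.

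Let $Z\subset T$ be smooth varieties, and let $\tilde T\to T$ be the blow-up in finitely many points of $Z$, with exceptional divisor $E$. A computation in local coordinates shows that the strict transform $\tilde Z$ satisfies
\begin{equation}
\label{eq:ideal}
\cI_Z\cdot\cO_{\tilde T}=\cI_{\tilde Z}\cdot\cO_{\tilde T}(-E).
\end{equation}
We call a very ample line bundle $L$ on a smooth projective variety $Z$ \emph{projectable from $z\in Z$} if $L-E$ is very ample on the blow-up of $Z$ in $z$.

\begin{lemm}
\label{lem:product}
If $L_i$ is projectable from $z_i\in Z_i$ for $i=1,\dots,r$, then $L_1\boxtimes\dots\boxtimes L_r$ is projectable from $(z_1,\dots,z_r)$.
\end{lemm}

\begin{proof}
If $Z$ is embedded by $|L|$, then $|L-E|$ defines the projection from $z$. Its fibres are the schemes $\tilde\ell\cap\tilde Z$, where $\ell$ is a line through $z$. By \eqref{eq:ideal}, the length of $\tilde\ell\cap\tilde Z$ is one less than that of $\ell\cap Z$ (both may be infinite). So $L$ is projectable from $z$ if and only if every line through $z$ meets $Z$ in a scheme of length at most $2$.

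The product $Z_1\times\dots\times Z_r$ lies on a Segre variety, which is cut out by quadrics. A line through $(z_1,\dots,z_r)$ meeting the product in length at least $3$ therefore lies on the Segre variety, and hence in one of its factors. It gives a line through some $z_i$ meeting $Z_i$ in length at least $3$, which is impossible.
\end{proof}

Our equations will come from the following property of curves of genus $3$.

\begin{lemm}
\label{lem:quartic}
Let $B$ be a smooth plane quartic. The only very ample line bundle of degree at most $4$ on $B$ is $K_B$.
\end{lemm}

\begin{proof}
The bundle $K_B$ defines the plane embedding. If $L$ is very ample of degree at most $4$, then $h^0(L)\geq3$, so $h^0(K_B-L)\geq1$ by Riemann--Roch. Clifford's theorem gives $\deg L=4$, whence $L=K_B$.
\end{proof}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, every recursively enumerable set $W\subset\ZZ$ is the set of those $w$ for which a fixed polynomial equation $\Phi(w,x_1,\dots,x_l)=0$ with integer coefficients has an integer solution. We need this in a normal form of the kind introduced by Skolem.

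\begin{lemm}
\label{lem:dioph}
For every recursively enumerable $W\subset\ZZ$ there are $r,q\geq1$ and vectors $u_0,\dots,u_r,v_0,\dots,v_r\in\ZZ^q$ such that
\begin{enumerate}
\item $u_i,v_i$ are linearly independent for each $i\geq1$;
\item an integer $w$ lies in $W$ if and only if the system
\begin{equation}
\label{eq:system}
\sum_{i=1}^r\,(x_iu_i+x_i^2v_i)=u_0+wv_0
\end{equation}
has a solution in $\ZZ^r$.
\end{enumerate}
\end{lemm}

\begin{proof}
Introduce an unknown for $w$, for each coefficient of $\Phi$, and for each intermediate result in the evaluation of $\Phi$. This gives an equivalent system of equations of the forms $x=w$, $x=\mathrm{const}$, $x+x'=x''$ and $xx'=x''$. With a new unknown $z$, an equation of the last form is equivalent to the pair $z=x+x'$, $z^2-x^2-x'^2=2x''$. The system now has the shape \eqref{eq:system}.

Finally add, for each unknown $x$, a new unknown $\hat x$ and the equations $x-\hat x=0$ and $x^2-\hat x^2=0$. These two rows give (1) for both $x$ and $\hat x$.
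\end{proof}

From now on $W$ and the system \eqref{eq:system} are fixed.

\section{Blow-ups of the plane in nine points}
\label{s:surfaces}

Let $B$ be the Fermat quartic curve. Changing the sign of one coordinate defines an involution with four fixed points. The quotient is a double cover
$$
f:B\to D
$$
of a curve of genus one. We choose an origin $o\in D$ and identify $\Pic(D)$ with $\ZZ\oplus D(\Qb)$, letting $(j,y)$ correspond to the divisor $(j-1)o+y$. Since $D(\Qb)$ has infinite rank \cite{FJ}, we can fix a subgroup
$$
G=\ZZ^q\oplus(\ZZ^7)^r\subset D(\Qb).
$$

\subsection{The surfaces $S_i$}

Let $\Lambda$ be the lattice with orthogonal basis $h,e_1,\dots,e_9$, where $h^2=1$ and $e_j^2=-1$. Put
$$
F=3h-e_1-\dots-e_9,\qquad Q_0=h-e_1,\qquad \alpha=e_2-e_3 .
$$
Then
$$
F^2=Q_0^2=F.\alpha=Q_0.\alpha=0,\qquad Q_0.F=2,\qquad \alpha^2=-2,
$$
and $Q_0,\alpha,F,h,e_3,\dots,e_8$ is a basis of $\Lambda$. For $i=1,\dots,r$ define a homomorphism $\sigma_i:\Lambda\to G$ by
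$$
\sigma_i(Q_0)=0,\qquad\sigma_i(\alpha)=u_i,\qquad\sigma_i(F)=v_i,
$$
and by sending the other seven basis vectors to a basis of the $i$-th copy of $\ZZ^7$. Its kernel is $\ZZ Q_0$ by Lemma~\ref{lem:dioph}.(1). As $Q_0.F\neq0$, the homomorphism
$$
\rho_i:\Lambda\to\Pic(D),\qquad \ell\mapsto(\ell.F,\ \sigma_i(\ell))
$$
is injective.

Embed $D$ as a plane cubic by $\rho_i(h)$. Let $S_i$ be the blow-up of the plane in the nine distinct points of $D$ with classes $\rho_i(e_1),\dots,\rho_i(e_9)$. Then $\Pic(S_i)=\Lambda$, the strict transform $D\subset S_i$ has the nef class $F=-K_{S_i}$, and $\rho_i$ is the restriction map to $D$. We record three properties of $S=S_i$.

\begin{enumerate}
\item[(S1)] Every curve $C\neq D$ has $C.F>0$, because $\rho_i$ is injective. By adjunction, the only curves of negative square are $(-1)$-curves.
\item[(S2)] A curve $C$ with $C.F=1$ meets $D$ in the point $\sigma_i(C)\in G$.
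\item[(S3)] Every class $\ell$ with $\ell.F>0$ and $\ell^2\geq-1$ is effective. Indeed, $\chi(\ell)\geq1$, and $h^2(\ell)=h^0(-F-\ell)=0$ as $F$ is nef.
\end{enumerate}

\subsection{Polarizations of degree eight}

For $x\in\ZZ$ consider the Eichler transformation
$$
\tau_x(\ell)=\ell+x(\ell.F)\,\alpha+\big(x^2(\ell.F)-x(\ell.\alpha)\big)F .
$$
It is an isometry of $\Lambda$ which fixes $F$ and has inverse $\tau_{-x}$. We set
$$
Q_x=\tau_x(Q_0)=Q_0+2x\alpha+2x^2F,\qquad H_x=F+2Q_x .
$$
Then $H_x^2=8$ and $H_x.F=4$ for all $x$, while
\begin{equation}
\label{eq:restr}
\rho_i(H_x)=\big(4,\ v_i+4(xu_i+x^2v_i)\big).
\end{equation}

\begin{rem}
These isometries are classical, cf.\ \cite{Nagata}. On a rational elliptic surface with irreducible fibres they are induced by translations in the Mordell--Weil group, cf.\ \cite{Shioda}. There the fibre class $F$ restricts trivially to $D$, so the quadratic term in \eqref{eq:restr} is absent. Their action for non-trivial $F|_D$ is familiar from Sakai's theory of discrete Painlev\'e equations \cite{Sakai}.
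\end{rem}

\begin{lemm}
\label{lem:min}
Let $L$ be an ample class on $S$ with $L.F\geq4$. Then $L^2\geq8$, and equality implies $L.F=4$. If $L^2=8$ and $L$ lies in the span of $Q_0,\alpha,F$, then $L=H_x$ for some $x\in\ZZ$.
\end{lemm}

\begin{proof}
Since $S$ has Picard number greater than $2$, each $K_S$-negative extremal ray is spanned by a $(-1)$-curve. By the cone theorem, $P=K_S+L=L-F$ is nef. Hence
$$
L^2=P^2+2L.F\geq8,
$$
with equality only if $P^2=0$ and $P.F=L.F=4$.

Under the last assumption of the lemma we thus have $P=2Q_0+s\alpha+tF$ with integers $s,t$ satisfying $-2s^2+8t=0$. So $P=2Q_0+2y\alpha+y^2F$ for some $y\in\ZZ$. If $y=2x+1$, then $P=\tau_x(2Q_0+2\alpha+F)$, and
$$
P.\tau_x(e_2)=(2Q_0+2\alpha+F).e_2=-1 .
$$
This is impossible, as $\tau_x(e_2)$ is effective by (S3). Therefore $y=2x$ and $P=2Q_x$.
\end{proof}

\begin{lemm}
\label{lem:va}
For each $x\in\ZZ$, the class $H_x$ is very ample on $S$ and projectable from every point $y\in D\setminus G$.
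\end{lemm}

\begin{proof}
Write $Q=Q_x$. This class is effective by (S3). If $C$ is a $(-1)$-curve, then $\tau_{-x}(C)$ is effective by (S3), so $Q.C=Q_0.\tau_{-x}(C)\geq0$. By (S1), $Q$ is nef.

The class $A=F+Q$ has $A^2=4$ and $A.D=2$, so it is ample by (S1) and the Nakai--Moishezon criterion. We apply Criterion~\ref{crit} to $H_x=K_S+2A$. The only possible exception is a curve $C$ with $A.C=1$ and $C^2=0$. It would have $F.C=1$ by (S1), contradicting adjunction. Thus $H_x$ is very ample.

Let $S'$ be the blow-up of $S$ in $y$, with exceptional curve $e$. Let $D'$ be the strict transform of $D$, of class $F-e=-K_{S'}$. For $A'=D'+Q$ we have
$$
H_x-e=K_{S'}+2A',\qquad A'^2=3,\qquad A'.D'=A'.e=1 .
$$
Any curve $C'\neq D',e$ on $S'$ is the strict transform of a curve $C\neq D$ on $S$. If $\mu$ is the multiplicity of $C$ at $y$, then
$$
A'.C'=(F.C-\mu)+Q.C ,
$$
and both summands are non-negative.

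Suppose that $A'.C'=0$. Then $\mu=F.C>0$ and $Q.C=0$, so $C^2\leq0$ by the Hodge index theorem. Adjunction shows that $C$ is smooth and rational. Hence $F.C=\mu=1$, and $y\in G$ by (S2), a contradiction. So $A'$ is ample.

By Criterion~\ref{crit}, it remains to exclude a curve $C'$ with $A'.C'=1$ and $C'^2=0$. Such a curve differs from $D'$ and $e$, which have square $-1$. By adjunction $D'.C'=F.C-\mu$ is even, so
$$
F.C=\mu>0,\qquad Q.C=1,\qquad C^2=\mu^2 .
$$
The Gram determinant of $Q,F,C$ is then $4\mu(1-\mu)$. It is non-negative by the Hodge index theorem, so $\mu=1$. Again (S2) gives $y\in G$, a contradiction.
\end{proof}

\section{The varieties $X_w$}
\label{s:X}

\subsection{Construction}

Let $N=8r+800$, and embed $B$ into $\PP^N$ by a complete linear system of degree $N+3$. From now on $\cO_B(1)$ refers to this embedding. A smooth curve of genus $g$ embedded by a complete linear system of degree at least $2g+2$ is projectively normal, and its ideal is generated by quadrics \cite{Mumford}, \cite{S-D-curves}. This applies to $B$. Put
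$$
Y=S_1\times\dots\times S_r,\qquad T=Y\times\PP^N,\qquad n=\dim T=2r+N .
$$
The inclusions $D\subset S_i$ give a diagonal embedding $\Delta:D\to Y$, and we obtain an embedding
$$
\iota:B\to T,\qquad p\mapsto\big(\Delta(f(p)),\,p\big).
$$
For $w\in\ZZ$ define
$$
\cN_w=\big(4r,\ v_1+\dots+v_r+4(u_0+wv_0)\big)\in\Pic(D).
$$
Since $G$ is torsion-free, \eqref{eq:restr} shows that
\begin{equation}
\label{eq:key}
\Delta^*(H_{x_1}\boxtimes\dots\boxtimes H_{x_r})\cong\cN_w
\iff (x_1,\dots,x_r)\mbox{ solves \eqref{eq:system}.}
\end{equation}
Let $m=8r+3N+5$.

\begin{lemm}
\label{lem:points}
Given $w$, one can compute distinct points $p_1,\dots,p_m\in B$ such that
\begin{enumerate}
\item $\Sigma=p_1+\dots+p_m$ satisfies $f^*\cN_w\otimes\cO_B(3)\otimes\cO_B(-\Sigma)\cong K_B$;
\item $f(p_1)=f(p_2)$;
\item $f(p_j)\notin G$ for all $j$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix a point $y_0\in D\setminus G$ with two preimages $p_1,p_2$. Fix also a number field $k$ over which $f$, $o$, $p_1$, $p_2$, the embedding $B\subset\PP^N$ and all points of $G$ are defined. The line bundle
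$$
f^*\cN_w\otimes\cO_B(3)\otimes\cO_B(-K_B-p_1-p_2)
$$
is defined over $k$ and has degree $m-2\geq7$. So it has a base point free pencil over $k$. By Hilbert's irreducibility theorem, some $k$-rational member of this pencil is reduced and irreducible over $k$, and we find one by searching. Let $p_3,\dots,p_m$ be its geometric points. They have degree $m-2>2$ over $k$, so their images under $f$ do not lie in $D(k)\supset G\cup\{y_0\}$.
\end{proof}

We define
$$
\pi:X_w\to T
$$
to be the blow-up in $\iota(p_1),\dots,\iota(p_m)$, with exceptional divisors $E_1,\dots,E_m$ and $E=\sum E_j$. It is a smooth projective rational $n$-fold. Since $T$ does not depend on $w$, equations for $X_w$ can be computed from $w$. Finally we set
$$
c=\frac{n!}{2^r\,N!},\qquad d=c\cdot3^N8^r-m .
$$
Note that $m\leq4N$ and $c>N^2/2\geq400N$, so that
\begin{equation}
\label{eq:c}
c\geq100\,m .
\end{equation}

\subsection{Embeddings of small degree}

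\begin{prop}
\label{prop:lower}
If $X_w$ carries a very ample line bundle $L$ with $L^n\leq\frac{11}{10}d$, then $L^n=d$ and $w\in W$.
\end{prop}

\begin{proof}
We can write
$$
L=\pi^*\big(L_1\boxtimes\dots\boxtimes L_r\boxtimes\cO(a)\big)-\sum_j m_jE_j
$$
with $L_i\in\Pic(S_i)$ and $a,m_j\in\ZZ$. With $s_i=L_i^2$, its degree is
\begin{equation}
\label{eq:degree}
L^n=c\,a^Ns_1\cdots s_r-\sum_j m_j^n .
\end{equation}

We first restrict $L$ to some subvarieties. The divisors $E_j$ give $m_j\geq1$. A line through $\iota(p_j)$ in the direction of $\PP^N$ gives $a>m_j$. By Lemma~\ref{lem:points}.(2), one such line joins $\iota(p_1)$ and $\iota(p_2)$, so
$$
a\geq m_1+m_2+1\geq3 .
$$
A general copy of $S_i$ in $T$ shows that $L_i$ is very ample. The copy of $S_i$ through $\iota(p_j)$ contains no other centre of $\pi$, since the centres have distinct images in $\PP^N$. Hence $L_i-m_je$ is very ample on the blow-up of $S_i$ in $f(p_j)\in D$, where $e$ is the exceptional curve. It has positive square, and it has degree at least $3$ on the strict transform of the elliptic curve $D$. Therefore
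$$
s_i>m_j^2,\qquad L_i.F\geq m_j+3\geq4 .
$$
Lemma~\ref{lem:min} now gives $s_i\geq8$.

It follows that $m_j^n\leq a^Ns_1\cdots s_r$ for all $j$. If $a\geq4$ or some $s_i\geq9$, then \eqref{eq:c} and \eqref{eq:degree} yield
$$
L^n\geq(c-m)\,a^Ns_1\cdots s_r\geq\frac{99}{100}\cdot\frac98\cdot c\cdot3^N8^r>\frac{11}{10}\,d .
$$
Thus $a=3$ and $s_i=8$ for all $i$. By Lemma~\ref{lem:min} we also have $L_i.F=4$.

Let $\cN=\sum_i\rho_i(L_i)$, a line bundle of degree $4r$ on $D$. The restriction of $L$ to the strict transform of $\iota(B)$ is the very ample bundle
$$
f^*\cN\otimes\cO_B(3)\otimes\cO_B\Big(-\sum_j m_jp_j\Big),
$$
of degree $4-\sum_j(m_j-1)$. By Lemma~\ref{lem:quartic}, all $m_j$ equal $1$ and this bundle is $K_B$. In particular $L^n=d$.

Comparing with Lemma~\ref{lem:points}.(1), we get $f^*\cN\cong f^*\cN_w$. Taking norms shows that $\cN-\cN_w$ is $2$-torsion. It lies in the torsion-free group $G$, so $\cN=\cN_w$. Now $\cN_w$ has no component in the $i$-th copy of $\ZZ^7$, and only $L_i$ contributes to this component of $\cN$. Hence each $L_i$ lies in the span of $Q_0,\alpha,F$. By Lemma~\ref{lem:min}, $L_i=H_{x_i}$ with $x_i\in\ZZ$. By \eqref{eq:key} these integers solve \eqref{eq:system}, so $w\in W$.
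\end{proof}

\section{Embeddings of degree $d$}
\label{s:embedding}

We now show that each solution of \eqref{eq:system} gives an embedding.

\begin{prop}
\label{prop:upper}
Let $(x_1,\dots,x_r)\in\ZZ^r$ solve \eqref{eq:system}, and put $M=H_{x_1}\boxtimes\dots\boxtimes H_{x_r}$. Then
$$
L=\pi^*\big(M\boxtimes\cO(3)\big)-E
$$
is very ample on $X_w$, and $L^n=d$.
\end{prop}

\begin{proof}
The degree is given by \eqref{eq:degree}. Let $y_j=\Delta(f(p_j))\in Y$, so that $\iota(p_j)=(y_j,p_j)$. By Lemmas~\ref{lem:product}, \ref{lem:va} and \ref{lem:points}.(3), the bundle $M$ is very ample on $Y$ and projectable from each $y_j$. By \eqref{eq:key} we have $\Delta^*M\cong\cN_w$.

Let $Z\subset X_w$ be the strict transform of $Y\times B$. It is the blow-up of $Y\times B$ in the points $(y_j,p_j)$. We first embed $Z$ and then pass to $X_w$.

\subsection{Step 1}

Let $V=H^0(Y,M)$. Evaluation along $\iota$ gives an exact sequence of vector bundles on $B$,
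$$
0\to\cR\to V\otimes\cO_B\to f^*\cN_w\to0 .
$$
Let $\cE\subset V\otimes\cO_B(3)$ be the preimage of the subsheaf of $f^*\cN_w\otimes\cO_B(3)$ of sections vanishing on $\Sigma$. Its sections over an open set $U\subset B$ are the sections of $M\boxtimes\cO_B(3)$ on $Y\times U$ that vanish at all $(y_j,p_j)$ with $p_j\in U$. By Lemma~\ref{lem:points}.(1) there is an exact sequence
\begin{equation}
\label{eq:E}
0\to\cR(3)\to\cE\to K_B\to0 .
\end{equation}
We claim that $\cO(1)$ is very ample on $\PP(\cE)$.

The bundle $\cR$ has degree $-8r$. Its subsheaves have non-positive degree, as they lie in a trivial bundle. So every line bundle quotient of $\cR$ has degree at least $-8r$. Let $\eta$ be an effective divisor of degree $2$ on $B$. Then $\cO_B(K_B+\eta)\otimes\cO_B(-3)$ has degree $-3N-3<-8r$, so it receives no non-zero map from $\cR$. By Serre duality,
$$
H^1\big(\cR(3)\otimes\cO_B(-\eta)\big)=0 .
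$$
Hence $H^1(\cR(3))=0$, and $H^0(\cR(3))$ surjects onto $\cR(3)|_\eta$. Since $K_B$ is very ample, $H^0(K_B)$ surjects onto $K_B|_\eta$. It follows from \eqref{eq:E} that $H^0(\cE)$ surjects onto $\cE|_\eta$. Every subscheme of length two in $\PP(\cE)$ lies over some $\eta$, and $\cO(1)$ is relatively very ample. This proves the claim.

\subsection{Step 2}

Local sections of $\cE$ may be viewed as sections of $L|_Z$. We show that they generate $L|_Z$ and define a closed immersion $Z\to\PP(\cE)$ over $B$. Both statements can be checked along the fibres of $Z\to B$. They are clear outside $\Sigma$, because $M$ is very ample.

Let $t$ be a local parameter at $p_j$, and trivialize $\cO_B(3)$ near $p_j$. There $\cE$ is generated by $tV$ and by the space $V_j\subset V$ of sections vanishing at $y_j$. These sections generate $M$ twisted by the ideal of the point $(y_j,p_j)$, so they generate $L|_Z$ near the fibre.

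The fibre is the reduced divisor $\tilde Y+E_j'$, where $\tilde Y$ is the blow-up of $Y$ in $y_j$ and $E_j'\cong\PP^{2r}$ is the exceptional divisor in $Z$. Let $\xi$ be a subscheme of length two of the fibre.
\begin{enumerate}
\item If $\xi\subset\tilde Y$, then $V_j$ separates $\xi$, since $M$ is projectable from $y_j$.
\item If $\xi\subset E_j'$, then $\xi$ is separated because $L|_{E_j'}=\cO(1)$, and a base point free subsystem of $|\cO(1)|$ is complete.
\item Otherwise $\xi\cap\tilde Y$ is a reduced point $z$. Choose $s\in V$ whose pull-back vanishes at no point of $\xi$. As a section of $L|_Z$, the product $ts$ is an equation for $\tilde Y$ near $\xi$. So it vanishes at $z$ but not on $\xi$. Some other section does not vanish at $z$, and thus $\xi$ is separated.
\end{enumerate}

Together with Step 1, this shows that $H^0(\cE)$ embeds $Z$. As $B$ is projectively normal, every section of $M\boxtimes\cO_B(3)$ extends to $T$. If it vanishes at the points $\iota(p_j)$, then so does the extension. Hence all elements of $H^0(\cE)$ come from $H^0(X_w,L)$.

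\subsection{Step 3}

The ideal of $B\subset\PP^N$ is generated by quadrics. By \eqref{eq:ideal}, these quadrics generate the sheaf
$$
\cI_Z\otimes L',\qquad\mbox{where }\ L'=\pi^*\big(\cO_Y\boxtimes\cO(2)\big)-E .
$$
We have $L=L'+\pi^*A$ for the very ample bundle $A=M\boxtimes\cO(1)$ on $T$. So $\cI_Z\otimes L$ is globally generated. By Step 2, $L$ has no base points on $Z$, and hence none at all.

Let $\xi\subset X_w$ be a subscheme of length two.
\begin{enumerate}
\item If $\xi\subset Z$, it is separated by Step 2.
\item If $\xi\cap Z$ is a reduced point, then some section of $\cI_Z\otimes L$ does not vanish on $\xi$. As $L$ is base point free, $\xi$ is separated.
\item If $\xi\subset E_j$ for some $j$, it is separated because $L$ is base point free and $L|_{E_j}=\cO(1)$.
\item Otherwise $\xi$ is disjoint from $Z$, and $\pi$ embeds $\xi$ into $T$. Some section of $L'$ vanishes at no point of $\xi$, and its products with the sections of $A$ separate $\xi$.
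\end{enumerate}
Therefore $L$ is very ample.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

If $w\notin W$, then $\delta(X_w)>\frac{11}{10}d$ by Proposition~\ref{prop:lower}. If $w\in W$, then \eqref{eq:system} has an integer solution. Proposition~\ref{prop:upper} gives $\delta(X_w)\leq d$, and Proposition~\ref{prop:lower} gives equality.
\qed

\section{Concluding Remarks}

\subsection{}
The $X_w$ are fibres of one smooth projective family, whose base is the space of ordered $m$-tuples of distinct points of $T$. In particular they are all deformation equivalent and have the same Picard group with the same intersection form. Theorem~\ref{thm} is unchanged if embeddings over $\CC$ are allowed, since the Picard group of $X_w$ does not grow under this extension.

\subsection{}
If $\delta(X)\leq d$, then a search through all embeddings of $X$ will eventually confirm it. So, by Theorem~\ref{thm}, deciding this inequality is exactly as hard as the halting problem.

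\subsection{}
The proof uses very ampleness in an essential way, through Lemma~\ref{lem:quartic}. It does not decide whether the least degree of an \emph{ample} line bundle on a smooth projective variety is computable. The dimension $n$ is also large, since each unknown in \eqref{eq:system} requires its own surface. We do not know whether $\delta$ is computable for surfaces.

\end{document}
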